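\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Reeb}{\mathbf R}
\newcommand{\oW}{\overline W}
\newcommand{\oS}{\overline S}
\newcommand{\e}{\varepsilon}
\newcommand{\Cloc}{C^\infty_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of compactness in Symplectic Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compactness theorems of Bourgeois, Eliashberg,
Hofer, Wysocki and Zehnder for holomorphic curves in cylindrical manifolds, in
manifolds with cylindrical ends, and under splitting, in the Morse--Bott case.
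The marked points needed for convergence are chosen in one step, as the
preimage of a rectangular grid under a meromorphic function. Together with one
decay estimate for cylinders, which we also prove, this replaces the inductive
analysis of bubbling and breaking.
\end{abstract}

\maketitle

\section{Introduction}

Since Gromov's paper \cite{Gr}, most applications of holomorphic curves
$$F\colon (S,j)\to (W,J),\qquad dF\circ j=J\circ dF,$$
have depended on a compactness theorem. In Symplectic Field Theory the domain
has punctures, the target has cylindrical ends or is stretched along a
hypersurface, and the area is replaced by the energy introduced by Hofer
\cite{H}. Bourgeois, Eliashberg, Hofer, Wysocki and Zehnder proved that curves
of bounded energy and fixed topology converge to stable holomorphic buildings
\cite[Theorems 10.1--10.3]{BEHWZ}. Our purpose is to give a simpler proof of
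these three theorems.

The proof in \cite{BEHWZ} adds marked points by two inductions, one for bubbles
and one for broken cylinders, and each needs its own quantum of energy in order
to stop. It also relies on the asymptotics at a puncture \cite{HWZ1,Bo}, on the
theory of long cylinders of small area (\cite{HWZ2} and
\cite[Appendix A]{BEHWZ}), on monotonicity, and on removal of singularities.
See \cite{Ab,We} for expositions. Cieliebak and Mohnke \cite{CM} gave a second
proof, which first determines the heights at which the curves split and then
uses a Gromov compactness theorem with free boundary. The proof below has two
ingredients.

The first is a lemma about measures on Riemann surfaces (Lemma \ref{net}). One
can remove a bounded number of points so that \emph{every} holomorphic cylinder
in the complement has small measure away from its ends. We apply this to the
energy measure before taking any limit. Then no energy can concentrate in the
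Deligne--Mumford limit, either at a point or in a neck, and there are no bubbles
or broken cylinders left to look for.

The second is an exponential estimate for cylinders of small energy
(Proposition \ref{cyl}). It treats constant loops and Morse--Bott orbits
together, and it needs no normal form near the orbits. It contains the removal
of singularities, the asymptotics at punctures, and the matching of components
across nodes. The only other results we use are the Riemann--Roch theorem,
Montel's theorem, Deligne--Mumford compactness, and interior elliptic estimates.

Several ideas are borrowed. The definitions, the use of auxiliary marked points,
and the ordering of components into levels come from \cite{BEHWZ}. Lemmas
\ref{zero} and \ref{grad} are Hofer's rescaling argument \cite{H}. Groman
\cite{Gro} and Swaminathan \cite{Sw} decompose a single curve into thick and
thin parts before passing to a limit, using gradient and cylinder inequalities.
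Lemma \ref{net} has a similar purpose but assumes no such inequalities. Its grid
is the simplest $\e$-net for rectangles, in the sense of \cite{HW}, and moving a
measure to the sphere by a function of bounded degree is a device of Yang and
Yau \cite{YY}. Deducing decay from a linearized limit goes back to Allard and
Almgren \cite{AA}, and is used for holomorphic cylinders in the three-interval
method of \cite{MT,OW}. Gaddam and Venugopalan \cite{GV} have a different
simplified proof of the asymptotics at a puncture.

\medskip\noindent\textbf{Outline of the paper.}
Sections \ref{s:cyl} and \ref{s:ends} describe the targets. Section \ref{s:DM}
recalls Deligne--Mumford convergence and constructs the marked points. Section
\ref{s:curves} deals with holomorphic discs and cylinders, and Section
\ref{s:build} defines buildings and their convergence. The main theorems are
stated and proved in Section \ref{s:compact}. The Appendix proves the decay
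estimate.

\section{Cylindrical almost complex manifolds}\label{s:cyl}

\subsection{Structures and taming}
Let $V$ be a closed manifold with a $1$-form $\lambda$, a closed $2$-form
$\omega$ and a vector field $\Reeb$ such that
$$\lambda(\Reeb)=1,\qquad \iota_\Reeb d\lambda=0,\qquad \iota_\Reeb\omega=0 .$$
Write $a$ for the first coordinate on $\R\times V$, called the \emph{height}. We
consider translation invariant almost complex structures $J$ with
$J\partial_a=\Reeb$ which preserve $\xi=\ker\lambda\subset TV$ and are
compatible with $\omega|_\xi$. These are the symmetric cylindrical structures
adjusted to $\omega$ of \cite{BEHWZ}. The form
$$\Omega=da\wedge\lambda+\omega$$
is compatible with $J$, and we use the metric $\Omega(\cdot,J\cdot)$. The flow
$\phi^t$ of $\Reeb$ preserves $\lambda$, $\omega$ and $\Omega$. It need not
preserve $J$.

\subsection{Periodic orbits}
For $T\in\R$ let $N_T\subset V$ be the fixed point set of $\phi^T$. Call $T$ a
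\emph{period} if $N_T\ne\emptyset$. In particular $0$ is a period. We always
assume the \emph{Morse--Bott condition}: each $N_T$ is a closed submanifold with
tangent spaces $\ker(d\phi^T-1)$. It holds if all closed orbits are
non-degenerate. The further condition in \cite{BEHWZ} on the rank of
$\omega|_{N_T}$ will not be needed.

\begin{lemma}\label{MB}
For each period $T$ there is a constant $C_T$ such that
$$\dist(p,N_T)\le C_T\dist(p,\phi^Tp)\qquad\text{for all }p\in V.$$
The set of periods is closed and discrete.
\end{lemma}

\begin{proof}
The map $d\phi^T-1$ is injective on the normal spaces of $N_T$. So the
inequality holds near $N_T$ by Taylor's formula, and elsewhere by compactness.

The set of periods is closed because $V$ is compact. Suppose that $T_k\to T$
with $T_k\neq T$, and that $p_k\in N_{T_k}$ converges to $p$. The inequality
gives $p_k'\in N_T$ with $\dist(p_k,p_k')=O(|T_k-T|)$. In a chart at $p$,
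subtract $\phi^Tp_k'=p_k'$ from $\phi^{T_k}p_k=p_k$ and divide by $T_k-T$. Along
a subsequence we obtain $\Reeb+d\phi^Tv=v$ for some $v\in T_pV$. Applying
$\lambda$ gives $1=0$.
\end{proof}

\section{Cylindrical ends and splitting}\label{s:ends}

We treat three settings together.
\begin{enumerate}
\item[(I)] The cylindrical manifold $\R\times V$.
\item[(II)] A manifold with cylindrical ends
$$W=\big((-\infty,0]\times V_-\big)\cup\oW\cup\big([0,\infty)\times V_+\big),$$
where $(\oW,\omega)$ is a compact symplectic manifold. Here $V$ will stand for
either of $V_\pm$.
\item[(III)] The manifolds $W^\tau=\oW\cup\big([-\tau,\tau]\times V\big)$ for
$0\le\tau<\infty$, where $\oW$ is obtained by cutting a closed symplectic
manifold $W^0$ along a co-oriented hypersurface $V$. We include the split
manifold $W^\infty$, obtained by attaching two ends to $\oW$ as in (II).
\end{enumerate}
Fix one setting. A \emph{target} is any of its manifolds or $\R\times V$. It is
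the union of a \emph{core} $\oW$, which is empty for $\R\times V$, and a
\emph{cylindrical part}. The structure $J$ is smooth and compatible with
$\omega$ on the core. On the cylindrical part it is as in Section \ref{s:cyl},
with the $2$-form obtained by restricting $\omega$ to $V$. We extend the
cylindrical metric to a $J$-invariant metric. On the core, $J$ and the metric do
not depend on $\tau$. We extend $\partial_a$ by zero over the core.

Let $X$ be $V$, $\oW$ or $W^0$ in the three settings respectively. Collapsing
the cylindrical part onto $V$ maps each target to $X$ by a Lipschitz map $\pi$.
Let $\rho$ be the distance from the core, with $\rho=\infty$ on $\R\times V$,
and put
$$q=(\pi,\rho)\colon W\to X\times[0,\infty].$$

\section{Deligne--Mumford compactness and nets of marked points}\label{s:DM}

A \emph{cylinder} is a Riemann surface $A=(s_-,s_+)\times S^1$, where
$S^1=\R/\Z$ and $-\infty\le s_-<s_+\le\infty$, with holomorphic coordinate
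$s+it$. The \emph{depth} of a point is
$$d=\min(s-s_-,\,s_+-s)\in(0,\infty].$$
We write $A[L]=\{d\ge L\}$. A punctured disc is a half-infinite cylinder.

\subsection{Nodal surfaces}
A \emph{nodal surface} $(S,P,D)$ is a closed, possibly disconnected Riemann
surface with a finite ordered set $P$ of marked points and a finite set $D$ of
pairs of points, called nodes. All these \emph{special points} are distinct, and
$\dot S$ is their complement. The surface is \emph{stable} if every component of
$\dot S$ has negative Euler characteristic. Replace each special point by its
circle of directions. A \emph{decoration} $r$ glues the two circles of each node
by an orientation reversing isometry. The result is a compact surface $\oS$ with
one \emph{special circle} for each node and each marked point.

Smooth marked surfaces $(S_n,P_n)$ \emph{degenerate} to a stable nodal surface
$(S,P,D)$ if there are embeddings $\iota_n\colon K_n\to\dot S_n$ with the
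following properties. The sets $K_n$ are complements of disjoint open discs
around the special points, and they exhaust $\dot S$. We have
$\iota_n^*j_n\to j$ in $\Cloc$. Finally, $\dot S_n\setminus\iota_n(K_n)$
consists of one annulus for each node and one punctured disc for each marked
point, attached along the corresponding circles and respecting the order of the
marked points.

\begin{theorem}[Deligne--Mumford compactness]\label{DM}
Every sequence of smooth stable surfaces of a fixed topological type has a
degenerating subsequence. For a degenerating sequence there are, after passing
to a subsequence, a decoration $r$ and homeomorphisms
$\varphi_n\colon\oS\to\oS_n$ as follows.
\begin{enumerate}
\item[(a)] The $\varphi_n$ are smooth on $\dot S$, and on each compact subset
of $\dot S$ they agree with $\iota_n$ for large $n$. The pulled back complete
hyperbolic metrics converge in $\Cloc(\dot S)$. The circle of each node is
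mapped to a closed geodesic.
\item[(b)] For a special circle $\Gamma$, let $A_n\subset\dot S_n$ be the
standard collar or cusp at $\varphi_n(\Gamma)$, regarded as a cylinder. Near
$\Gamma$, the functions $t\circ\varphi_n$ and $d\circ\varphi_n$ converge
uniformly, in $S^1$ and in $[0,\infty]$, to the angle and depth of the cusps of
$\dot S$ adjacent to $\Gamma$. At a node the two angles match under $r$.
\end{enumerate}
\end{theorem}

This is classical; see \cite{DM} and \cite[Chapter IV]{Hu}. The convergence of
the metrics in (a) is the equivalence of the conformal and hyperbolic
descriptions of the limit \cite[Theorem 6.1]{Mo}, \cite[Section 3]{BCGGM}. Given
this, the collar coordinates converge on each side of a node up to rotation. One
takes for $r$ a limit of the relative rotations and extends $\iota_n$ across the
collars in these coordinates. The lines $t=\mathrm{const}$ are the geodesics
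orthogonal to the central one, so (a) and (b) give convergence of decorated
surfaces in the sense of conditions CRS1--CRS3 of \cite{BEHWZ}. We call all the
$A_n$, including the cusps, \emph{collars}.

\subsection{A net of marked points}
The first lemma is the argument used to prove Picard's great theorem.

\begin{lemma}\label{picard}
There is an absolute constant $L_0$ with the following property. Let
$h\colon A\to\C\setminus\{0,1\}$ be holomorphic and let
$K=[s_1,s_2]\times S^1\subset A[L_0]$. If $h(K)$ meets the closed unit disc,
then $\diam h(K)\le\frac12$.
\end{lemma}

\begin{proof}
By Montel's theorem, holomorphic functions on the unit disc which omit $0$ and
$1$ have spherical derivative at the origin at most some constant $c$. Lifting
$h$ to the universal cover of $A$, we see that its spherical derivative on $K$
is at most $c/L_0$. So the two boundary circles of $K$ are mapped into two
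closed spherical discs of radius $c/L_0$.

For large $L_0$, the complement $U$ of these discs is connected and contains one
of the points $0,1,\infty$. The set $h(K)\cap U$ is closed in $U$. It is open by
the open mapping theorem, and it omits that point. Hence it is empty. So the
connected set $h(K)$ lies in the two discs and has spherical diameter at most
$4c/L_0$. For large $L_0$ this implies the claim.
\end{proof}

\begin{lemma}[Net lemma]\label{net}
Let $S$ be a closed connected Riemann surface of genus $g$, let $\nu$ be a
finite absolutely continuous measure on $S$, and let $m\ge2$ be an integer.
There is a set $Y\subset S$ of at most $(g+1)(m^2+1)$ points such that
$$\nu\big(\psi(A[L_0])\big)\le 4\nu(S)/m$$
for every cylinder $A$ and every holomorphic map $\psi\colon A\to S\setminus Y$.
\end{lemma}

\begin{proof}
By Riemann--Roch there is a non-constant meromorphic function $\sigma$ on $S$ of
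degree at most $g+1$. The measure $\sigma_*\nu$ vanishes on lines and at
$\infty$. So we can cut $\C$ by $m$ vertical lines into closed strips of measure
at most $\nu(S)/m$, and likewise by $m$ horizontal lines. The two outer strips
of each family are half-planes, and have infinite width. Let $G$ consist of
$\infty$ and the $m^2$ crossing points, and put $Y=\sigma^{-1}(G)$.

Let $K\subset A[L_0]$ be a compact subcylinder, and put $h=\sigma\circ\psi$ and
$Q=h(K)$. Suppose that $Q$ meets a bounded cell of the grid, with opposite
corners $w$ and $w'$. Lemma \ref{picard} applies to $(h-w)/(w'-w)$ and gives
$\diam Q\le\frac12|w'-w|$. This is less than the longer side of the cell.
Unbounded cells lie in the half-planes. Hence every point of $Q$ lies in a strip
of width greater than $\diam Q$.

But $Q$ meets at most two vertical and two horizontal strips of that width.
Therefore $\nu(\psi(K))\le\sigma_*\nu(Q)\le4\nu(S)/m$. Now let $K$ exhaust
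$A[L_0]$.
\end{proof}

\section{Holomorphic curves}\label{s:curves}

\subsection{Energy}
The energy of a holomorphic map $F$ into a target is $E(F)=E_\omega(F)+
E_\lambda(F)$, where
$$E_\omega(F)=\int(\pi\circ F)^*\omega,\qquad
E_\lambda(F)=\sup_\beta\int F^*\big(\beta(a)\,da\wedge\lambda\big).$$
The supremum is over smooth compactly supported probability densities $\beta$ on
the open range of heights of the cylindrical part. In (II) one takes a density
on each end and adds the two integrals.\footnote{For $W^\infty$ we take one
density for both ends, as for $W^\tau$. The sum over the two ends used in
\cite{BEHWZ} is at most twice as large, so it gives the same sequences of
bounded energy. Our normalization is the one that is lower semicontinuous as
$\tau\to\infty$.} On the cylindrical part we write $F=(a,f)$. In a holomorphic
coordinate $s+it$, the first integrand is comparable to $|dF|^2$ on the core and
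equals the squared length of the $\xi$-component of $f_s$ on the cylindrical
part. The second is $\beta(a)(a_s^2+a_t^2)$. Both are non-negative.

We use elliptic compactness \cite[Appendix B]{MS} in the following form.
Consider holomorphic maps into targets, on domains exhausting a connected
surface, whose complex structures converge in $\Cloc$. If the gradients are
locally uniformly bounded, then a subsequence converges in $\Cloc$ to a
holomorphic map into a target. To identify this target, follow the image of a
base point. If it stays at bounded distance from the core, the limit lies in
$W$, or in $W^\tau$ with $\tau=\lim\tau_n$. Otherwise we translate its height to
zero, and the limit lies in $\R\times V$. The $\omega$-energy converges on
compact subdomains, by Stokes' theorem, and $E_\lambda$ does not increase in the
limit.

\subsection{Discs}
A \emph{trivial cylinder} is a map $(s,t)\mapsto(b+Ts,\phi^{Tt}p)$ from
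$\R\times S^1$ to $\R\times V$, with $T\ne0$ and $p\in N_T$. It has $E_\omega=0$
and $E_\lambda=|T|$.

\begin{lemma}\label{zero}
Let $F$ be a holomorphic map from $\C$ to a target, with bounded gradient and
$E_\omega(F)=0$. Then $F$ is constant, or the target is $\R\times V$ and
$$F(z)=\big(b+\operatorname{Re}cz,\ \phi^{\operatorname{Im}cz}p\big),\qquad
c\ne0 .$$
In the second case $E_\lambda(F)=\infty$, and if $F$ descends to $\R\times S^1$
then it is a trivial cylinder.
\end{lemma}

\begin{proof}
The map is locally constant on the preimage of the interior of the core. So
every component of this open set is also closed. Hence $F$ is constant or lies
in the cylindrical part. In the latter case $df$ takes values in $\R\Reeb$. Then
$f^*\lambda$ is closed, so $f^*\lambda=d\theta$ and $f=\phi^\theta(p)$. The
Cauchy--Riemann equation says that $a+i\theta$ is holomorphic, and by Liouville's
theorem it is affine. If it is not constant then $a$ takes all real values, so
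the target is $\R\times V$. The last sentence of the lemma follows from the
formula.
\end{proof}

\begin{lemma}\label{grad}
For every $E$ there are $\hbar,C>0$ such that $|dF(0)|\le C$ for every
holomorphic map $F$ from the unit disc to a target with $E_\lambda(F)\le E$ and
$E_\omega(F)\le\hbar$.
\end{lemma}

\begin{proof}
Otherwise there are such maps with $E_\omega(F_n)\to0$ and
$|dF_n(0)|\to\infty$. Let $z_n$ maximize $(\frac12-|z|)|dF_n(z)|$, and put
$c_n=|dF_n(z_n)|$ and $r_n=\frac12(\frac12-|z_n|)$. Then $c_nr_n\to\infty$, and
$|dF_n|\le2c_n$ on the disc of radius $r_n$ about $z_n$. So a subsequence of
$F_n(z_n+z/c_n)$ converges to a non-constant plane with bounded gradient,
$E_\omega=0$ and $E_\lambda\le E$. This contradicts Lemma \ref{zero}.
\end{proof}

\subsection{Cylinders}
The next proposition is proved in the Appendix, from Lemmas \ref{MB}, \ref{zero}
and \ref{grad}.

\begin{proposition}\label{cyl}
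For every $E$ there are $\hbar,\kappa,C>0$ with the following property. Let $F$
be a holomorphic map from a cylinder $A$ to a target, with $E_\lambda(F)\le E$
and $E_\omega(F)\le\hbar$. Then there is a period $T\in[-E,E]$ such that
\begin{equation}\label{decay}
|F_s-T\partial_a|\le Ce^{-\kappa d}\qquad\text{on }A[C].
\end{equation}
If $T\neq0$, then $F(A[C])$ is disjoint from the core.
\end{proposition}

From now on $\hbar$ is small enough for both Lemma \ref{grad} and Proposition
\ref{cyl}.

\begin{corollary}\label{cor}
In this situation the following hold for all $L\ge C$, after enlarging $C$.
\begin{enumerate}
\item[(a)] The $\omega$-energy of $F$ on $A[L]$ is at most $Ce^{-\kappa L}$.
\item[(b)] If $T=0$, then $\diam F(A[L])\le Ce^{-\kappa L}$.
\item[(c)] If $T\ne0$, then on $A[L]$ the oscillation of $a-Ts$ and the length
of each path $f(\cdot,t)$ are at most $Ce^{-\kappa L}$. Moreover
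$\rho\circ F\ge|T|L-C$ there.
\item[(d)] If $A=\R\times S^1$, then $F$ is constant or a trivial cylinder.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $F_t-T\Reeb=J(F_s-T\partial_a)$, and the density of $\omega$-energy is
$O(|F_s-T\partial_a|^2)$. So (a), (b) and the first part of (c) follow by
integrating \eqref{decay}. The bound on $\rho$ holds because the height is
linear in $s$ up to a bounded error, on a larger cylinder which misses the core.
In (d) the depth is infinite, so $F_s=T\partial_a$ and $F_t=T\Reeb$.
\end{proof}

\subsection{Punctures}\label{s:punct}
Let $F$ have finite energy on a punctured disc $(0,\infty)\times S^1$.
Proposition \ref{cyl} applies on a smaller punctured disc. If $T=0$, then $F$
extends continuously. In the coordinate of the disc, \eqref{decay} shows that
$dF\in L^p$ for some $p>2$, so the extension is smooth by elliptic regularity.
If $T\ne0$, then $a-Ts$ converges, and $f(s,\cdot)$ converges uniformly to a
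loop $\gamma$ with $\dot\gamma=T\Reeb(\gamma)$. The puncture is called
\emph{positive} or \emph{negative} according to the sign of $T$.

Take $\beta$ supported at a very large height. Since $a_s\to T$, each positive
puncture contributes at least $T-o(1)$ to the integral defining $E_\lambda$. The
same holds for the negative punctures. So a curve of energy at most $E$ has at
most $2E/T_0$ non-removable punctures, where $T_0$ is the least positive period.

\section{Holomorphic buildings}\label{s:build}

\subsection{Definitions}
A \emph{level} is a nodal surface $(S,M\sqcup Z,D)$ with a holomorphic map of
finite energy from $S\setminus Z$ to a target. The points of $M$ are its marked
points, the points of $Z$ are non-removable punctures, and the two points of
each node have the same image. Levels in $\R\times V$ are taken up to
translation. A \emph{building} is a finite sequence of levels of the following
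form in the three settings.
\begin{enumerate}
\item[(I)] One or more levels in $\R\times V$.
\item[(II)] Some levels in $\R\times V_-$, then a \emph{main} level in $W$, then
some levels in $\R\times V_+$.
\item[(III)] Either a single main level in some $W^\tau$ with $\tau<\infty$, or
a main level in $W^\infty$ followed by some levels in $\R\times V$. In the
second case the order is cyclic, so that the main level follows the last one.
\end{enumerate}
Here ``some'' includes none, and the main level may be empty. The positive
punctures of each level are paired with the negative punctures of the next. Each
pair carries a decoration under which the two parametrized asymptotic orbits
agree. The marked points and the unpaired punctures are ordered.

The underlying nodal surface has the pairs of punctures as additional nodes, and
the unpaired punctures as additional marked points. The maps $q\circ F$ fit
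together to a continuous map $\overline F$ on $\oS$. The \emph{genus} of a
connected building is that of $\oS$. Its $\omega$-energy is the sum over the
levels, and its $\lambda$-energy is the maximum.

A component is called a trivial cylinder only if its two punctures are its only
special points. A building is \emph{stable} if every constant component has a
stable domain, and every level in $\R\times V$ has a component which is not a
trivial cylinder.

\subsection{Convergence}
Buildings $F_n$ \emph{converge} to $F$ if one can add auxiliary marked points,
and decorate the nodes inside the levels, so that the domains are stable and
converge through maps $\varphi_n\colon\oS\to\oS_n$ as in Theorem \ref{DM}, and
the following hold.
\begin{enumerate}
\item[(C1)] On each level of $F$, the maps $F_n\circ\varphi_n$ converge to $F$
in $\Cloc$ away from the special points, and uniformly near the marked points
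and nodes of that level. Except on the main level, the maps are first translated
by constants which depend only on $n$ and on the level.
\item[(C2)] $\overline F_n\circ\varphi_n\to\overline F$ uniformly on $\oS$.
\end{enumerate}
If the domains of the $F_n$ have nodes, Theorem \ref{DM} is applied with the
points of these nodes as marked points, and the $\varphi_n$ must match across
their circles. In (III) we also require that $\tau_n\to\tau$.

This gives the convergence defined in \cite[Sections 7.3, 8.2 and 9.1]{BEHWZ}.
The moduli spaces there are metric spaces, so their compactness means sequential
compactness.

\section{Compactness theorems}\label{s:compact}

\subsection{Statement of the theorems}

\begin{theorem}\label{main}
Fix one of the settings {\rm(I)}, {\rm(II)}, {\rm(III)}, integers $g,\mu\ge0$
and a number $E>0$. Every sequence of connected stable buildings of genus $g$,
with $\mu$ marked points and energy at most $E$, has a subsequence converging to
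a building with the same properties.
\end{theorem}

The three cases are Theorems 10.1, 10.2 and 10.3 of \cite{BEHWZ}. We deduce them
from the case of smooth domains, where we allow the domains to be disconnected.

\begin{theorem}\label{smooth}
Let $F_n\colon S_n\setminus Z_n\to W_n$ be stable levels without nodes, with
marked points $M_n$, of a fixed topological type and of energy at most $E$.
Suppose that $W_n$ is $\R\times V$, or a fixed manifold with cylindrical ends,
or $W^{\tau_n}$ with $\tau_n<\infty$. Then a subsequence converges to a stable
building $F$ of the corresponding kind, with $E_\omega(F)=\lim E_\omega(F_n)$
and $E_\lambda(F)\le\liminf E_\lambda(F_n)$.
\end{theorem}

For a component $\Sigma$, let $\chi(\Sigma)$ be the Euler characteristic of the
complement of its special points. Auxiliary marked points are never counted in
$\chi$.

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{smooth}]
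We first bound the combinatorial type. By Section \ref{s:punct} each level has a
bounded number of punctures. So $\sum\chi(\Sigma)$, which equals $2-2g-\mu$
minus the number of unpaired punctures, is bounded below. A component with
$\chi\ge0$ is a torus forming the whole domain, or a sphere with at most two
special points. By Corollary \ref{cor}(d) and stability, such a sphere is a
trivial cylinder or has $E_\omega>\hbar$. Hence the components other than
trivial cylinders are bounded in number and in topological type. Every level
other than the main one contains such a component, so the number of levels is
bounded too.

We may therefore assume that the combinatorial type is constant. Apply Theorem
\ref{smooth} to each level, treating the points of its nodes as marked points,
and list the levels of all the limits in order. The two points of a node have
the same image under $F_n$. By (C1) they lie in the same level of the limit and
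have the same image there.

Through the $\varphi_n$, the decorations of $F_n$ become maps between special
circles of the limit. By Theorem \ref{DM}(b) a subsequence of them converges to
a decoration, and by (C2) the limit orbits agree under it. A $C^0$-small change
of the $\varphi_n$ near these circles makes them match. We obtain convergence to
a stable building of energy at most $E$. It is connected and has genus $g$,
because the $\varphi_n$ are homeomorphisms.
\end{proof}

\subsection{Proof of Theorem \ref{smooth}}
We pass to subsequences without changing notation. In particular, any $\tau_n$
converge in $[0,\infty]$. The components of $F_n$ which are trivial cylinders
converge after translation, since $V$ is compact and only finitely many periods
occur. We set them aside until Step 4. Let $\nu_n$ be the measure
$(\pi\circ F_n)^*\omega$ on the remaining components.

\subsubsection*{Step 1: Marked points}
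A \emph{marking} consists of a subsequence and sets $Y_n$ of auxiliary points
such that the surfaces $(S_n,M_n\cup Z_n\cup Y_n)$ are stable and converge as in
Theorem \ref{DM}. Call it \emph{fine} if the following hold.
\begin{enumerate}
\item[(F1)] Every point of $\dot S$ has a neighborhood $U$ with
$\nu_n(\varphi_n(U))\le\hbar$ for large $n$.
\item[(F2)] There is an $L$ such that $\nu_n(A_n[L])\le\hbar$ for all collars
and all large $n$.
\end{enumerate}

Fine markings exist. Apply Lemma \ref{net} to each component of $S_n$, with a
fixed $m\ge4E/\hbar$. Add further points to make the surfaces stable and of
constant type, and apply Theorem \ref{DM}. Then (F2) holds with $L=L_0$. For
$z\in\dot S$, the hyperbolic disc of some fixed radius about $\varphi_n(z)$ is
embedded in $\dot S_n$. With its center removed it is a cylinder. So a
concentric disc of a fixed smaller radius has measure at most $\hbar$, which is
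(F1).

\subsubsection*{Step 2: Convergence on components and collars}
Take any fine marking. By (F1) and Lemma \ref{grad}, the gradients of
$F_n\circ\varphi_n$ are locally uniformly bounded on $\dot S$. So on each
component $\Sigma$ of $S$ these maps converge, away from the special points, to
a holomorphic map $F_\Sigma$ of finite energy. Call $\Sigma$ \emph{main} if the
image of a base point stays at bounded distance from the core. Otherwise let
$b_n(\Sigma)$ be the height of that image.

By (F2), Proposition \ref{cyl} applies to each collar after we remove a fixed
length from its ends. This only changes the constants in Corollary \ref{cor}. We
may assume that the period $T$ of each collar is independent of $n$. The collar
of a marked or auxiliary point has $T=0$, and the collar of a puncture has
$T\neq0$.

Suppose that $T=0$. Then $\diam F_n(A_n[L])\le Ce^{-\kappa L}$. The boundary
circles of $A_n[L]$ converge to circles in $\dot S$, where the maps are known to
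converge. Let $n\to\infty$ and then $L\to\infty$. We find that the adjacent
singularities are removable and that the convergence is uniform near the special
circle. At a node, the two components stay at bounded distance from each other.
If they are translated by the same constants, their limits agree at the node.

Suppose that $T\ne0$. By Corollary \ref{cor}(c), the adjacent limits have
punctures of period $\pm T$, with opposite signs on the two sides of a node. For
$(s,t)\in A_n[L]$, the point $f_n(s,t)$ is within $Ce^{-\kappa L}$ of the value
of $f_n$ at angle $t$ on each boundary circle of $A_n[L]$. Again let
$n\to\infty$ and then $L\to\infty$. By Theorem \ref{DM}(b), the two asymptotic
orbits at a node agree under the decoration, and $f_n\circ\varphi_n$ converges
uniformly near the special circle. Since $\rho\ge|T|L-C$ on the image of
$A_n[L]$, so does $q\circ F_n\circ\varphi_n$.

This proves (C2) for every fine marking. Corollary \ref{cor}(a) gives
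\begin{equation}\label{noloss}
\nu_n(A_n[L])\le Ce^{-\kappa L}\qquad\text{and hence}\qquad
\lim E_\omega(F_n)=\sum_\Sigma E_\omega(F_\Sigma).
\end{equation}

\subsubsection*{Step 3: Superfluous components}
Call $\Sigma$ \emph{superfluous} if $E_\omega(F_\Sigma)=0$ and
$\chi(\Sigma)\ge0$. Choose a fine marking whose limit has as few components as
possible. We claim that none of them is superfluous.

Suppose first that a superfluous $\Sigma$ is attached to another component. Then
it is a sphere with at most two special points besides the auxiliary ones.
Delete auxiliary points from $\Sigma$ until exactly two special points remain.
The part of $S_n$ corresponding to $\Sigma$ and its collars is now a single
annulus or punctured disc. Restrict the embeddings $\iota_n$ to the other
components. By definition, the new marked surfaces degenerate to
$S\setminus\Sigma$, with a node or a marked point in place of $\Sigma$. The
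other components keep their special points, so this limit is stable.

The new marking is fine. Indeed, the deep part of the new collar is covered by
deep parts of the old collars and by the image of a compact subset of $\Sigma$.
The former have small measure by \eqref{noloss}, and the measure of the latter
tends to zero. This contradicts minimality.

Suppose next that a superfluous $\Sigma$ is attached to no other component. By
\eqref{noloss}, the $\omega$-energy of the corresponding component $\Sigma_n$ of
$S_n$ tends to zero. Also $\chi(\Sigma_n)=\chi(\Sigma)\ge0$. If $\Sigma_n$ is a
sphere, then for large $n$ it is an unstable constant or a trivial cylinder, by
Corollary \ref{cor}(d). Both have been excluded.

So $\Sigma_n$ is a torus without marked points or punctures, and $\Sigma$ is a
torus or a sphere attached to itself. By Lemma \ref{zero} or Corollary
\ref{cor}(d), the map $F_\Sigma$ is constant, or else it is a trivial cylinder
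whose two ends are joined by a collar. The latter is impossible, because the
change of height along that collar would tend to infinity. By Step 2, the image
of $\Sigma_n$ therefore shrinks to a point. On a small ball $J$ is tamed by an
exact form, so $F_n$ is constant on $\Sigma_n$ by Stokes' theorem. This
contradicts stability and proves the claim.

\subsubsection*{Step 4: Levels}
Keep the marking of Step 3. We may assume that all the differences
$b_n(\Sigma)-b_n(\Sigma')$ converge in $[-\infty,\infty]$. The main components
form the main level. Put two other components in the same level if this limit is
finite, and order the levels by height. For each of these levels use the heights
$b_n$ of one of its components as the translation constants. By Step 2, a node
with $T=0$ joins components of the same level, and their values there agree.

A collar with $T\ne0$ lies in the cylindrical part. Up to a bounded error, its
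height runs linearly from the height of the component at one end to the height
of the component at the other. For a main component this height is an endpoint
of the cylindrical part, and for a puncture of $F_n$ it is $\pm\infty$. For each
level strictly in between, mark a point $(s_n,0)$ of the collar at the height
$b_n$ of that level.

The depths of these points, and the distances between them, tend to infinity. So
the maps $(s,t)\mapsto(s_n+s,t)$ exhibit a degeneration with one new sphere for
each new point. The new marking is fine, since everything new lies in the deep
parts of the old collars. By \eqref{decay}, the limit on each new sphere is a
trivial cylinder in the prescribed level. We treat the trivial cylinders that
were set aside in the same way, marking one point on each for every level.

Now each collar of a node with $T\ne0$ joins a positive puncture of one level to
a negative puncture of the next. The positive punctures of $F_n$ end up in the
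top level and the negative ones in the bottom level. Step 2, applied to the
final marking, shows that the limit is a building $F$ and that (C1) and (C2)
hold.

Forget the auxiliary points. Every level in $\R\times V$ contains a component
from Step 3, and none of those is superfluous. So they are not trivial
cylinders, and the constant ones have $\chi<0$. Thus $F$ is stable. The formula
for $E_\omega(F)$ is \eqref{noloss}. A density $\beta$ for a level of $F$ gives,
after translation, a density for $F_n$. Hence $E_\lambda(F)\le\liminf
E_\lambda(F_n)$ by Fatou's lemma. \qed

\appendix
\section{Decay on cylinders}

We prove Proposition \ref{cyl}. By Lemma \ref{MB} there is a $\delta>0$ such
that distinct periods in $[-E,E]$ differ by more than $2\delta$. For a
holomorphic cylinder $F$ put
$$e_T(s)=\sup_t|F_s(s,t)-T\partial_a|.$$

\begin{lemma}\label{half}
There is an integer $\ell\ge1$ with the following property. For every
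holomorphic map $F$ from $(-\ell-1,\ell+1)\times S^1$ to a target, with
$E_\lambda(F)\le E$ and $E_\omega(F)\le1/\ell$, there is a period $T\in[-E,E]$
such that:
\begin{enumerate}
\item[(i)] $e_T<\delta$ on $[-1,1]$, and if $T\ne0$ then $F([-1,1]\times S^1)$
misses the core;
\item[(ii)] $e_T(0)\le\frac12\sup_{[-\ell,\ell]}e_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F_n$ is a counterexample for $\ell=n$. By Lemma \ref{grad} the
gradients are uniformly bounded on $[-n,n]\times S^1$ for large $n$. So a
subsequence converges to a map $u$ on $\R\times S^1$ with $E_\omega(u)=0$ and
$E_\lambda(u)\le E$. By Lemma \ref{zero}, either $u$ is constant, and we put
$T=0$, or it is a trivial cylinder of some period $T\in[-E,E]$. For large $n$,
(i) holds for $F_n$ with this $T$. So (ii) fails, and the functions $e_T$ of the
$F_n$ satisfy
\begin{equation}\label{fail}
0<\e_n:=\sup_{[-n,n]}e_T<2e_T(0)\longrightarrow0 .
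\end{equation}

Put $G_n=(a_n-Ts,f_n)$ if $T\ne0$, and $G_n=F_n$ if $T=0$. On each compact set,
for large $n$,
\begin{equation}\label{floer}
\partial_sG_n=-J\big(\partial_tG_n-T\Reeb\big),\qquad|\partial_sG_n|\le\e_n .
\end{equation}
The $G_n$ converge in $\Cloc$ to the loop $x=u(0,\cdot)$.

\smallskip\noindent\emph{A nearby orbit.}
We claim that there are loops $x_n$ with $\dot x_n=T\Reeb(x_n)$ at distance
$O(\e_n)$ from $G_n(0,\cdot)$. For $T=0$ take the constant $G_n(0,0)$. Let
$T\ne0$ and write $G_n(0,0)=(b_n,p_n)$. By \eqref{floer} we have
$|\partial_tG_n-T\Reeb|\le\e_n$. So by Gronwall's inequality $G_n(0,t)$ is
within $O(\e_n)$ of $(b_n,\phi^{Tt}p_n)$ for $0\le t\le1$. Taking $t=1$ gives
$\dist(p_n,\phi^Tp_n)=O(\e_n)$. By Lemma \ref{MB} there is a point
$p_n'\in N_T$ within $O(\e_n)$ of $p_n$. Take $x_n(t)=(b_n,\phi^{Tt}p_n')$.

\smallskip\noindent\emph{The linear limit.}
In exponential coordinates along $x$, regard $G_n$ and $x_n$ as sections of
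$x^*TW$, and put $\eta_n=(G_n-x_n)/\e_n$. These sections are locally uniformly
bounded, by the claim and \eqref{floer}. Both $G_n$ and $x_n$ solve the equation
in \eqref{floer}. Subtracting, we see that $\eta_n$ solves a linear
Cauchy--Riemann equation whose coefficients converge in $\Cloc$. By interior
elliptic estimates, a subsequence converges in $\Cloc(\R\times S^1)$ to a
solution $\eta$ of
$$\partial_s\eta=\mathcal A\eta,\qquad\mathcal A=-J\mathcal L,$$
where $\mathcal L$ is the linearization at $x$ of $y\mapsto\dot y-T\Reeb(y)$.
The derivative $\zeta=\partial_s\eta$ solves the same equation. By \eqref{fail},
$$|\zeta|\le1\qquad\text{and}\qquad\max_t|\zeta(0,t)|\ge\tfrac12 .$$

\smallskip\noindent\emph{The contradiction.}
The operator $\mathcal A$ is symmetric on $L^2(x^*TW)$. Indeed, $\mathcal L$ is
$d/dt$ in a frame transported by the flow of $T\Reeb$, and this flow preserves
$\Omega$. (For $T=0$, take for $\Omega$ the form $\langle J\cdot,\cdot\rangle$
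at the point $x$.) Hence
$\frac d{dt}\Omega(v,w)=\Omega(\mathcal Lv,w)+\Omega(v,\mathcal Lw)$, and
$$\langle\mathcal Av,w\rangle_{L^2}=-\int_{S^1}\Omega(\mathcal Lv,w)\,dt
=-\int_{S^1}\Omega(\mathcal Lw,v)\,dt=\langle\mathcal Aw,v\rangle_{L^2}.$$
It follows that $\frac{d^2}{ds^2}\|\zeta\|^2=4\|\mathcal A\zeta\|^2$. A bounded
convex function on $\R$ is constant, so $\mathcal A\zeta=0$. But then
$$\|\zeta\|^2=\langle\mathcal A\eta,\zeta\rangle
=\langle\eta,\mathcal A\zeta\rangle=0,$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cyl}]
Take $\hbar\le1/\ell$ small enough for Lemma \ref{grad}. Apply Lemma \ref{half}
around every $s$ of depth at least $\ell+1$. By (i), the periods obtained at $s$
and $s'$ agree when $|s-s'|\le1$. So one period $T$ serves for all $s$, and if
$T\neq0$ then $F(A[\ell+1])$ misses the core. By Lemma \ref{grad} we have
$e_T\le C_0$ on $A[1]$, where $C_0$ depends only on $E$ and the setting. By (ii)
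and induction, $e_T\le2^{-k}C_0$ on $A[1+k\ell]$ for all $k$. This is
\eqref{decay} with $\kappa=(\log2)/\ell$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} C. Abbas, \emph{An introduction to compactness results in
symplectic field theory}, Springer (2014).
\bibitem{AA} W. Allard, F. Almgren, \emph{On the radial behavior of minimal
surfaces and the uniqueness of their tangent cones}, Ann. of Math. 113 (1981)
215--265.
\bibitem{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. M\"oller,
\emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.
\bibitem{Bo} F. Bourgeois, \emph{A Morse--Bott approach to contact homology},
PhD thesis, Stanford University (2002).
\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder,
\emph{Compactness results in Symplectic Field Theory}, Geom. Topol. 7 (2003)
799--888.
\bibitem{CM} K. Cieliebak, K. Mohnke, \emph{Compactness for punctured
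holomorphic curves}, J. Symplectic Geom. 3 (2005) 589--654.
\bibitem{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of
curves of given genus}, Publ. Math. IH\'ES 36 (1969) 75--109.
\bibitem{GV} M. Gaddam, S. Venugopalan, \emph{Removal of singularities in
Morse--Bott symplectizations}, arXiv:2509.17772.
\bibitem{Gro} Y. Groman, \emph{A thick-thin decomposition of $J$-holomorphic
curves}, arXiv:1311.7564.
\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. 82 (1985) 307--347.
\bibitem{HW} D. Haussler, E. Welzl, \emph{$\e$-nets and simplex range queries},
Discrete Comput. Geom. 2 (1987) 127--151.
\bibitem{H} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with
applications to the Weinstein conjecture in dimension three}, Invent. Math. 114
(1993) 515--563.
\bibitem{HWZ1} H. Hofer, K. Wysocki, E. Zehnder, \emph{Properties of
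pseudoholomorphic curves in symplectisations I: Asymptotics}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire 13 (1996) 337--379.
\bibitem{HWZ2} H. Hofer, K. Wysocki, E. Zehnder, \emph{Finite energy cylinders
of small area}, Ergodic Theory Dynam. Systems 22 (2002) 1451--1486.
\bibitem{Hu} C. Hummel, \emph{Gromov's compactness theorem for
pseudo-holomorphic curves}, Progress in Math. 151, Birkh\"auser (1997).
\bibitem{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic
topology}, 2nd edition, Amer. Math. Soc. (2012).
\bibitem{Mo} G. Mondello, \emph{A criterion of convergence in the augmented
Teichm\"uller space}, Bull. London Math. Soc. 41 (2009); arXiv:0802.2011.
\bibitem{MT} I. Mundet i Riera, G. Tian, \emph{A compactification of the moduli
space of twisted holomorphic maps}, Adv. Math. 222 (2009) 1117--1196.
\bibitem{OW} Y.-G. Oh, R. Wang, \emph{Analysis of contact Cauchy--Riemann maps
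II: canonical neighborhoods and exponential convergence for the Morse--Bott
case}, arXiv:1311.6196.
\bibitem{Sw} M. Swaminathan, \emph{Quantitative Gromov compactness},
arXiv:2104.11771.
\bibitem{We} C. Wendl, \emph{Lectures on Symplectic Field Theory},
arXiv:1612.01009.
\bibitem{YY} P. Yang, S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact
Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa 7 (1980)
55--63.
\end{thebibliography}

\end{document}
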